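\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,indentfirst}
\usepackage[margin=1in]{geometry}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\medskip}

\begin{document}

\title{The Zygmund class and unconditional uniqueness of Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification.} 35Q31, 76B03, 35A02, 76D09.}
\footnotetext{\textbf{Keywords.} Euler equations, Zygmund class, unconditional uniqueness, Osgood condition, inviscid limit.}}

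\begin{abstract}
We prove that a distributional solution of the Euler system in a bounded $n$ dimensional domain conserves energy and is unique as soon as $\nabla u\in L_1(0,T;BMO)$, or more generally $u\in L_1(0,T;\Lambda_*)$, where $\Lambda_*$ is the Zygmund class. No bound on the energy is assumed. The result is sharp: it fails for $L^{\exp}$ in place of $BMO$, for every modulus of continuity weaker than Lipschitz, and for every sublinear integrability in time. If the energy is bounded, any Osgood modulus with a constant integrable in time is enough. In each case the solution is also unique among all admissible weak solutions, and it is the inviscid limit of Leray--Hopf solutions with slip boundary conditions. The main tool is an interpolation inequality for $\Lambda_*$ without a logarithm.
\end{abstract}

\section{Introduction}

This paper concerns uniqueness and the inviscid limit for the Euler system
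\begin{equation}\label{Euler}
\begin{gathered}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \div u=0\qquad\text{in }\Omega\times(0,T),\\
\vec n\cdot u=0\quad\text{on }\partial\Omega\times(0,T),\qquad u|_{t=0}=u_0,
\end{gathered}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary. We ask which regularity determines a solution when nothing else is known about it.

The classical energy method \cite{Lions,BDS} estimates the distance from $u$ to another solution in terms of $\int_0^T\|\nabla u\|_{L_\infty}dt$. Mucha and Rusin \cite[Theorem 1.2]{MR} proved that two solutions with the same datum coincide if both satisfy
\begin{equation}\label{MR}
\nabla u\in L_1(0,T;BMO(\Omega))\quad\text{and}\quad u\in L_\infty(0,T;L_{2+\sigma}(\Omega))\ \text{ for some }\sigma>0.
\end{equation}
Our aim is to remove the second condition altogether, and to find out how far the first one can be weakened.

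Let $\mathcal D$ be the space of divergence-free fields in $C_c^\infty(\Omega)$, let $H$ be its closure in $L_2(\Omega)$, and let $\mathcal V=H\cap C^\infty(\overline\Omega)$. We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the $L_2$ product. A \emph{distributional solution} with datum $u_0\in H$ is a field $u\in L_2(0,T;H)$ such that, for every $\phi\in\mathcal D$,
\begin{equation}\label{weak}
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\!\!\int_\Omega u\otimes u:\nabla\phi\,dx\,ds\qquad\text{for a.e. }t.
\end{equation}
Square integrability in space-time is just what gives a meaning to \eqref{weak}. We call $u$ a \emph{weak solution} if \eqref{weak} holds for all $\phi\in\mathcal V$. A weak solution is \emph{admissible} if $\|u(t)\|_2\le\|u_0\|_2$ for a.e. $t$. (With test fields from $\mathcal D$ only, the energy inequality is known to be too weak near a boundary \cite{BSW}.)

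The Zygmund class $\Lambda_*=B^1_{\infty,\infty}(\Omega)$ consists of the continuous fields for which
$$
\|w\|_{\Lambda_*}=\|w\|_\infty+\sup_{[x-y,x+y]\subset\Omega}\frac{|w(x+y)+w(x-y)-2w(x)|}{|y|}<\infty .
$$
The inequalities of John--Nirenberg and Morrey give $\|w\|_{\Lambda_*}\le C_0(\|w\|_2+\|\nabla w\|_{BMO(\Omega)})$. The following estimate takes the place of the logarithmic inequality of \cite{MR}.

\begin{theorem}\label{T1}
Let $w\in H$ and $R\in L_1(\Omega;\R^{n\times n})$ satisfy $\langle w,\phi\rangle=\int_\Omega R:\nabla\phi\,dx$ for all $\phi\in\mathcal D$. Then for every $z\in\Lambda_*$
\begin{equation}\label{key}
\|w\|_2^2\le C_0\big(\|z\|_{\Lambda_*}\|R\|_1+\|w-z\|_2^2\big),
\end{equation}
where $C_0$ depends only on $\Omega$. In particular $\|w\|_2^2\le C_0\|w\|_{\Lambda_*}\|R\|_1$.
\end{theorem}

The proof rests on a weak type estimate of the kind introduced by Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Because \eqref{key} has no logarithm, it forces the energy of a solution to have small relative oscillation on short time intervals. This replaces an a priori energy bound.

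To state the main result we need one more scale of spaces. A \emph{modulus} is a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(1)=1$. We put $\theta(r)=\mu(r)/r$; this function is nonincreasing. The modulus is \emph{Osgood} if $\int_0^1dr/\mu(r)=\infty$, and \emph{regular} if $\theta(r^2)\le C\theta(r)$ for $0<r<1$. Let
\begin{gather*}
\|w\|_{C^\mu}=\|w\|_\infty+\sup_{x\ne y}\frac{|w(x)-w(y)|}{\mu(|x-y|)},\\
\|w\|_\mu=\|w\|_\infty+\sup_{x\in\overline\Omega,\ r>0}\ \frac1{\mu(r)}\inf_{\mathfrak r}\|w-\mathfrak r\|_{L_\infty(\Omega\cap B(x,r))},
\end{gather*}
where $\mathfrak r$ runs over the rigid motions $y\mapsto a+\mathsf Ay$, $\mathsf A^T=-\mathsf A$. Clearly $\|w\|_\mu\le\|w\|_{C^\mu}$. The smaller norm is controlled by the strain $\DD w=\nabla w+\nabla w^T$: if $\|\DD w\|_p\le\Theta(p)$ for $p\ge2n$, then the inequalities of Korn and Morrey bound $\|w\|_\mu$ for $\mu(r)$ proportional to $\inf_{p\ge2n}\Theta(p)r^{1-n/p}$. The log-Lipschitz modulus $\mu_{\log}$, equal to $r(1+|\ln r|)$ on $(0,1]$ and to $1$ afterwards, is regular and Osgood. It covers strain in the Orlicz space $L^{\exp}$, and it is classical that $\Lambda_*\subset C^{\mu_{\log}}$.

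\begin{theorem}\label{T2}
Let $u$ be a distributional solution of \eqref{Euler}, let $\mu$ be an Osgood modulus, and put $f(t)=1+\|u(t)\|_\mu$. Assume one of the following:
\begin{itemize}
\item[(a)] $u\in L_1(0,T;\Lambda_*)$, for instance $\nabla u\in L_1(0,T;BMO(\Omega))$; here we take $\mu=\mu_{\log}$;
\item[(b)] $f\in L_1(0,T)$ and $u\in L_\infty(0,T;H)$;
\item[(c)] $\mu$ is regular and $f\,\theta(1/f)\in L_1(0,T)$.
\end{itemize}
Then $u$ is a weak solution, $u\in C([0,T];H)$, and $\|u(t)\|_2=\|u_0\|_2$ for all $t$. Every admissible weak solution with datum $u_0$ equals $u$. In particular, two distributional solutions with the same datum coincide if each satisfies one of {\rm(a)--(c)}.
\end{theorem}

Let us compare this with earlier work. Yudovich \cite{Y2} and Vishik \cite{Vish} proved uniqueness under Osgood type conditions on the vorticity that are uniform in time. De Rosa, Inversi and Stefani \cite{DIS} extended the theorem of \cite{MR}, on $\R^n$ and on the torus, to weak-strong uniqueness with $\DD u\in L_1(0,T;L^{\exp})$. They keep the second condition in \eqref{MR} for both solutions.

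The closest results are those of Armegioiu \cite{Arm}, for flows of bounded energy on the torus. He shows that a stationary flow is unique among admissible solutions if and only if a mean-square modulus of its longitudinal increments is Osgood. The same condition, taken uniformly in time, suffices for energy conserving time-dependent flows \cite[Proposition 4.2]{Arm}. Under time-integrable bounds on the $L_p$ norms of the strain he proves stability of flows bounded in a Sobolev space of positive order. He derives that Sobolev bound from the equation when $\DD u\in L_1(0,T;L^{\exp})$ \cite[Theorems 12.1 and 12.2]{Arm}. For nonuniqueness below the Osgood threshold see also \cite{Men,CZZ,HQSZ}.

Part (b) allows every Osgood modulus together with mere integrability in time. It assumes neither a Sobolev bound nor conservation of energy, and it allows a boundary. (It does not contain the mean-square criterion of \cite{Arm} for fields that are not H\"older continuous.) Parts (a) and (c) assume no bound on the energy at all. We know of no earlier uniqueness theorem of this kind, even for $u\in L_1(0,T;W^1_\infty)$. All our proofs also apply on the torus, with the steps concerning the boundary left out.

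Next we consider the Navier--Stokes system with the slip conditions used in \cite{MR},
\begin{equation}\label{NS}
\begin{gathered}
v_t+v\cdot\nabla v-\nu\div\DD v+\nabla p=0,\qquad\div v=0,\qquad v|_{t=0}=v_0,\\
\vec n\cdot v=0,\qquad\nu\,\vec n\cdot\DD v\cdot\vec\tau+\alpha\,v\cdot\vec\tau=0\qquad\text{on }\partial\Omega\times(0,T),
\end{gathered}
\end{equation}
where $\nu>0$ and $\alpha\ge0$. Put $a(v,\phi)=\frac\nu2\int_\Omega\DD v:\DD\phi\,dx+\alpha\int_{\partial\Omega}v\cdot\phi\,dS$. A \emph{Leray--Hopf solution} is a weakly continuous $v:[0,T]\to H$, belonging to $L_2(0,T;H^1)$, with $v(0)=v_0$ and
\begin{equation}\label{LH}
\frac d{dt}\langle v,\phi\rangle=\int_\Omega v\otimes v:\nabla\phi\,dx-a(v,\phi),\qquad
\frac12\|v(t)\|_2^2+\int_0^ta(v,v)\,ds\le\frac12\|v_0\|_2^2
\end{equation}
for all $\phi\in\mathcal V$ and all $t$. The weakly continuous representative of an admissible weak solution of \eqref{Euler} satisfies \eqref{LH} with $\nu=\alpha=0$.

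\begin{theorem}\label{T3}
Let $u$ be as in Theorem \ref{T2}. Let $v$ be any Leray--Hopf solution of \eqref{NS}, or any admissible weak solution of the Euler system $(\nu=\alpha=0)$, with datum $v_0$. Then
$$
\sup_{0\le t\le T}\|v(t)-u(t)\|_2\to0\qquad\text{as}\quad\|v_0-u_0\|_2+\nu+\alpha\to0,
$$
uniformly in $v$. If $\mu=\mu_{\log}$, in particular in case {\rm(a)}, then for $0<\beta<1$ and $\|v_0-u_0\|_2+\nu+\alpha\le1$
\begin{equation}\label{rate}
\|v(t)-u(t)\|_2^2\le C\Big(\|v_0-u_0\|_2^2+(\nu+\alpha)^\beta\Big)^{\exp\left(-C_0\int_0^tf\,ds\right)} .
\end{equation}
\end{theorem}

In contrast with \cite[Theorem 1.3]{MR} and \cite{DIS}, no bounds uniform in $\nu$ are imposed on $v$. We do need the friction $\alpha$ to tend to zero, as it does for the usual Navier condition $\alpha=\alpha_0\nu$. We do not claim that the rate \eqref{rate} is optimal.

Our last result shows that (a) and (c) are sharp.

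\begin{theorem}\label{T4}
Let $\mu$ be any modulus, and let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{Psi}
\liminf_{s\to\infty}\frac{\Psi(s)}{s\,\theta(s^{-1/6})}=0 .
\end{equation}
Let $\vartheta:(0,1]\to[1,\infty)$ be nonincreasing and unbounded, and put
$$
\|F\|_X=\|F\|_{L^{\exp}(\Omega)}+\sup_{x\in\Omega,\ 0<r\le1}\ \frac1{\vartheta(r)}\fint_{\Omega\cap B(x,r)}|F|\,dy .
$$
Then \eqref{Euler} has a weak solution $u\not\equiv0$ which vanishes for $t\notin[T/3,2T/3]$, is smooth on $\overline\Omega$ for a.e. $t$, and satisfies
$$
\int_0^T\Big(\Psi\big(\|u(t)\|_{C^\mu}\big)+\|\nabla u(t)\|_X\Big)dt<\infty .
$$
\end{theorem}

Thus in (a) the space $BMO$ cannot be replaced by $L^{\exp}$, nor by any Campanato space that lets the mean oscillation grow at small scales. The choice $\Psi(s)=s$ shows that uniqueness fails in $L_1(0,T;C^\mu)$ whenever $\mu(r)/r\to\infty$ as $r\to0$, so the energy bound in (b) cannot be dropped. The choice $\mu(r)=\min(r,1)$ shows that integrability in time cannot be weakened, even for Lipschitz fields.

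Together with (c) we obtain an exact criterion. \emph{For a regular Osgood modulus, distributional solutions with $\int_0^T\Psi(\|u\|_{C^\mu})\,dt<\infty$ are determined by their initial data if and only if}
$$
\liminf_{s\to\infty}\frac{\Psi(s)}{s\,\theta(1/s)}>0 .
$$
For log-Lipschitz fields the threshold in time is therefore the Zygmund space $L\ln L$. The construction uses the temporal concentration and the temporal corrector of Cheskidov and Luo \cite{CL}, who obtained nonuniqueness in $L_1(0,T;C^{1-\e})$. What we add is a choice of parameters for which the $L_1(0,T;W^1_\infty)$ norm of a step does not depend on its frequency.

Below, $C_0$ denotes constants depending only on $\Omega$. In the proofs of Theorems \ref{T2} and \ref{T3}, $C$ may also depend on $u$, $\mu$, $T$ and $\beta$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $N$ is a smooth field on $\overline\Omega$ equal to $-\nabla d$ near the boundary. The Leray projector $\PP:L_2\to H$ is bounded on $H^m(\Omega)$, $m\ge0$, and on the H\"older spaces $C^{1/2}(\overline\Omega)$ and $C^{3/2}(\overline\Omega)$, by the standard theory of the Neumann problem. We fix a radial $\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$ and $\int|x|^2\rho=0$, and write $\rho_\ell=\ell^{-n}\rho(\cdot/\ell)$.

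\section{Proofs of theorems}

We begin with the interpolation inequality.

\begin{proofof}{Theorem \ref{T1}}
Let $A=\|z\|_{\Lambda_*}$ and $G=\nabla\curl w$, where $\curl w=(\partial_iw_j-\partial_jw_i)_{i,j}$.

\emph{Step 1.} We use the following result of Costabel and McIntosh \cite[Theorem 4.6]{CM}. On a bounded Lipschitz domain there are operators $\mathcal A$, $\mathcal K$ on differential forms with ${\rm d}\mathcal A+\mathcal A{\rm d}=I-\mathcal K$, such that $\mathcal A:H^s(\Omega)\to H^{s+1}(\Omega)$ and $\mathcal K:H^s(\Omega)\to C^\infty(\overline\Omega)$ are continuous for every real $s$. The operator $\mathcal A$ lowers the degree by one and vanishes on functions.

Apply this to $w$, viewed as a 1-form. Since $w$ is orthogonal to gradients, we get $\|w\|_2\le C_0(\|\curl w\|_{H^{-1}}+\|w\|_{H^{-1}})$. Applying it to each component of $\curl w$ gives $\|\curl w\|_{H^{-1}}\le C_0(\|G\|_{H^{-2}}+\|w\|_{H^{-1}})$. Let $\phi_i\in\mathcal D$ form an orthonormal basis of $H$. The embedding $H\subset H^{-1}$ is compact, so for some $i_0=i_0(\Omega)$
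$$
\|w\|_2\le C_0\|G\|_{H^{-2}}+C_0\sum_{i\le i_0}|\langle w,\phi_i\rangle| .
$$
Each $|\langle w,\phi_i\rangle|$, $i\le i_0$, is bounded both by $C_0\|R\|_1$ and by $C_0A+\|w-z\|_2$. Its square is therefore bounded by the right side of \eqref{key}, and it remains to estimate $G$.

\emph{Step 2.} For $0<\ell<d(x)$ put $g(x,\ell)=\ell^2|G*\rho_\ell(x)|$. We claim that
\begin{equation}\label{LP}
\|G\|_{H^{-2}}^2\le C_0\int_\Omega\int_0^{d(x)}g(x,\ell)^2\,\frac{d\ell}\ell\,dx .
\end{equation}
Take a Whitney partition of unity $\chi_j$ subordinate to balls $B_j=B(x_j,r_j)$, $r_j=d(x_j)/10$, whose doubles have bounded overlap. For $\zeta\in C_c^\infty(\Omega)$ let $\zeta_j=\chi_j\zeta$. Hardy's inequality gives $\sum_j\|\nabla^2\zeta_j\|_2^2\le C_0\|\zeta\|_{H^2}^2$, and Poincar\'e's inequality gives $\|\zeta_j\|_2\le C_0r_j^2\|\nabla^2\zeta_j\|_2$.

Let $\dot\rho_\ell=-\ell\,\partial_\ell\rho_\ell$. Differentiating $\rho_\ell*\rho_\ell$ in $\ell$, we find for $r_j/2\le L\le r_j$
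$$
\langle G,\zeta_j\rangle=\langle G*\rho_L,\rho_L*\zeta_j\rangle+2\int_0^L\langle G*\rho_\ell,\dot\rho_\ell*\zeta_j\rangle\frac{d\ell}\ell .
$$
The Fourier transform of $\dot\rho_1$ is bounded and is $O(|\xi|^4)$ at the origin. Hence $\int_0^\infty\ell^{-4}\|\dot\rho_\ell*\zeta_j\|_2^2\,d\ell/\ell\le C_0\|\nabla^2\zeta_j\|_2^2$. Averaging over $L$ and using the Cauchy--Schwarz inequality,
$$
|\langle G,\zeta_j\rangle|\le C_0\|\nabla^2\zeta_j\|_2\Big(\int_{2B_j}\int_0^{r_j}g^2\,\frac{d\ell}\ell\,dx\Big)^{1/2}.
$$
Summation over $j$ gives \eqref{LP}.

\emph{Step 3.} Each component of $G*\rho_\ell(x)$ has the form $\langle w,\phi\rangle$, where $\phi\in\mathcal D$ is supported in $B(x,\ell)$ and $|\nabla\phi|\le C_0\ell^{-n-3}$. So $g\le C_0\ell\,m$, where $m(x,\ell)=\ell^{-n-2}\int_{B(x,\ell)}|R|$. On the other hand $\nabla^2\rho$ is even and has mean zero, so $|\nabla^2\rho_\ell*z(x)|\le C_0A/\ell$. Extending $w-z$ by zero, we obtain
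$$
g\le C_0\,\ell\min(A,m)+C_0\,\ell^2|\nabla^2\rho_\ell*(w-z)| .
$$
By Plancherel's theorem the last term contributes at most $C_0\|w-z\|_2^2$ to \eqref{LP}.

For the other term let $\mathfrak m$ be the measure $\ell\,d\ell\,dx$, and let $\lambda>0$. By Vitali's lemma, among the balls $B(x,\ell)$ with $m(x,\ell)>\lambda$ there are disjoint ones $B(x_i,\ell_i)$ such that
$$
\{m>\lambda\}\subset\bigcup_iB(x_i,3\ell_i)\times(0,2\ell_i].
$$
Therefore $\mathfrak m\{m>\lambda\}\le C_0\sum_i\ell_i^{n+2}\le C_0\|R\|_1/\lambda$, and
$$
\int\min(A,m)^2\,d\mathfrak m=\int_0^A2\lambda\,\mathfrak m\{m>\lambda\}\,d\lambda\le C_0A\|R\|_1 .
$$
This proves \eqref{key}.
\end{proofof}

For Theorems \ref{T2} and \ref{T3} we need a smoothing operator. Let $\sigma_j(x)=x$ on $\overline\Omega$. For $x\notin\overline\Omega$ close to the boundary, with nearest boundary point $\bar x$, let $\sigma_j(x)=\bar x-j(x-\bar x)$, $j=1,2$. For $0<\e\le\e_0$, with $\e_0=\e_0(\Omega)$ small, define on $\Omega$
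$$
J_\e w=\rho_\e*(3\,w\circ\sigma_1-2\,w\circ\sigma_2),\qquad S_\e=\PP J_\e .
$$
Since $3\sigma_1-2\sigma_2$ is the identity, $J_\e$ reproduces affine fields. The value $J_\e w(x)$ depends only on $w$ in $\Omega\cap B(x,4\e)$. Both operators are bounded on $L_2$ and on $H^1$ uniformly in $\e$, and
\begin{equation}\label{basic}
\|w-J_\e w\|_2\le C_0\e\|w\|_{H^1},\qquad\|S_\e w\|_{C^1}\le C_0\|J_\e w\|_{C^{3/2}}\le C_0\e^{-n-1}\|w\|_2 .
\end{equation}
Subtracting a rigid motion on $B(x,5\ell)$ we also get, for $\ell/2\le\ell'\le\ell\le\e_0$ and $0\le s\le2$,
\begin{equation}\label{J}
\begin{gathered}
\ell^{-1}\|w-J_\ell w\|_\infty+\|\DD J_\ell w\|_\infty+\ell\|\nabla^2J_\ell w\|_\infty\le C_0\theta(\ell)\|w\|_\mu,\\
\|J_\ell w-J_{\ell'}w\|_{C^s}\le C_0\ell^{1-s}\theta(\ell)\|w\|_\mu .
\end{gathered}
\end{equation}

\begin{lemma}\label{Lsmooth}
Let $w\in H$ and $A=\theta(\e^n)\|w\|_\mu<\infty$. Then
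\begin{equation}\label{S}
\begin{gathered}
\|S_\e w\|_\infty+\|\DD S_\e w\|_\infty\le C_0A,\qquad\|S_\e w\|_{C^1}\le C_0A|\ln\e|,\\
\|w-S_\e w\|_\infty\le C_0A\e^{1/2}.
\end{gathered}
\end{equation}
Moreover, for $b\in\mathcal V$ and $\psi\in H^1(\Omega)$,
\begin{equation}\label{comm}
\|J_\e(b\cdot\nabla\psi)-b\cdot\nabla J_\e\psi\|_2\le C_0\e\|b\|_{C^1}\|\psi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Summing the second line of \eqref{J} over dyadic scales gives
$$
\|J_\e w\|_{C^1}\le C_0A|\ln\e|,\quad\|J_\e w\|_{C^{3/2}}\le C_0A\e^{-1/2},\quad\|J_\e w-J_{\e^n}w\|_{C^{1/2}}\le C_0A\e^{1/2}.
$$
Let $z=J_\e w-S_\e w$. Since $\PP w=w$, we have $z=z_1+z_2$ with $z_1=(I-\PP)(J_\e w-J_{\e^n}w)$ and $z_2=(I-\PP)(J_{\e^n}w-w)$. Hence
$$
\|z\|_{C^{3/2}}\le C_0A\e^{-1/2},\qquad\|z_1\|_{C^{1/2}}\le C_0A\e^{1/2},\qquad\|z_2\|_2\le C_0A\e^n .
$$
Given $x\in\Omega$, take a standard bump $\eta$ of integral one, supported in a ball of radius comparable to $\e$ inside $\Omega\cap B(x,\e)$. Then
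$$
|\nabla z(x)|\le\Big|\nabla z(x)-\int\eta\nabla z\Big|+\Big|\int z_1\otimes\nabla\eta\Big|+\Big|\int z_2\otimes\nabla\eta\Big|\le C_0A\big(1+1+\e^{n-1-n/2}\big)\le C_0A .
$$
Comparing $z(x)$ with $\int\eta z$ now gives $|z(x)|\le C_0A\e^{1/2}$. Together with \eqref{J} this proves \eqref{S}.

For \eqref{comm} put $b^j=(D\sigma_j)^{-1}\,b\circ\sigma_j$. On $\partial\Omega$ the exterior limit of $D\sigma_j$ fixes tangent vectors. So $b^j$ is continuous across the boundary, and it is Lipschitz with constant $C_0\|b\|_{C^1}$. Also $(b\cdot\nabla\psi)\circ\sigma_j=b^j\cdot\nabla(\psi\circ\sigma_j)$. The commutator at $x\in\Omega$ is thus a linear combination of the two integrals
$$
\int\rho_\e(x-y)\big(b^j(y)-b^j(x)\big)\cdot\nabla(\psi\circ\sigma_j)(y)\,dy,
$$
and Young's inequality applies.
\end{proof}

The next lemma concerns a linear problem. The estimate of the pressure is classical \cite{Tem}; the point is that the exponential involves only the strain of $b$.

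\begin{lemma}\label{Llin}
Let $I$ be a compact interval, $s\in I$, and $b\in L_2(I;H\cap C^m(\overline\Omega))$ for all $m$. For any $\psi(s)\in\mathcal V$ the equation $\psi_t+b\cdot\nabla\psi+\nabla\pi=0$ has a solution $\psi\in W^1_2(I;H\cap H^m)$, for all $m$. The norm $\|\psi(t)\|_2$ is constant, $\|\nabla\pi\|_{H^1}\le C_0\|b\|_{C^1}\|\psi\|_{H^1}$, and for $t\in I$
\begin{equation}\label{H1}
\|\psi(t)\|_{H^1}\le\Big(\|\psi(s)\|_{H^1}+C_0\|\psi(s)\|_2\int_I\|b\|_{C^1}\Big)\exp\Big(C_0\int_I\big(\|b\|_\infty+\|\DD b\|_\infty\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in\mathcal V$ write $B\phi=(I-\PP)(b\cdot\nabla\phi)=-\nabla\pi$. Then $\Delta\pi=-\partial_ib_j\partial_j\phi_i$ in $\Omega$, and $\partial_N\pi=\phi\cdot(b\cdot\nabla N)$ on $\partial\Omega$. Hence $\|B\phi\|_{H^m}\le C_m\|b\|_{C^m}\|\phi\|_{H^m}$ for $m\ge1$. The flow of $b$ consists of smooth diffeomorphisms of $\overline\Omega$, so Duhamel's formula and Picard iteration solve $\psi_t+b\cdot\nabla\psi=B\PP\psi$ in $C(I;H^m)$. The field $\chi=(I-\PP)\psi$ satisfies $\chi_t=-(I-\PP)(b\cdot\nabla\chi)$. Thus $\|\chi\|_2$ is constant and $\chi=0$. This gives the solution, and the conservation of $\|\psi\|_2$ is immediate.

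Differentiating the equation and integrating by parts,
$$
\frac12\frac d{dt}\|\nabla\psi\|_2^2=-\int_\Omega\partial_kb_j\,\partial_j\psi_i\,\partial_k\psi_i\,dx-\int_{\partial\Omega}\partial_k\pi\,N_i\,\partial_k\psi_i\,dS .
$$
The first integral involves only $\DD b$. Put $\gamma=\psi\cdot(b\cdot\nabla N)$ and $Y=\nabla\pi-\gamma N$. The field $Y$ is tangent to $\partial\Omega$, where $\psi\cdot N=0$. Using also $\div\psi=0$, we see that the boundary integral equals
$$
\int_\Omega\partial_i(\gamma N_k)\,\partial_k\psi_i\,dx-\int_{\partial\Omega}\psi\cdot(Y\cdot\nabla N)\,dS .
$$
By the trace theorem in $W^1_1$, the last term is at most $C_0(\|\psi\|_2\|Y\|_{H^1}+\|\psi\|_{H^1}\|Y\|_2)$ in absolute value. We have $\|Y\|_2\le C_0\|b\|_\infty\|\psi\|_{H^1}$, $\|Y\|_{H^1}\le C_0\|b\|_{C^1}\|\psi\|_{H^1}$, and $\|\gamma\|_{H^1}\le C_0(\|b\|_\infty\|\psi\|_{H^1}+\|b\|_{C^1}\|\psi\|_2)$. Consequently
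$$
\Big|\frac d{dt}\|\psi\|_{H^1}\Big|\le C_0\big(\|b\|_\infty+\|\DD b\|_\infty\big)\|\psi\|_{H^1}+C_0\|b\|_{C^1}\|\psi\|_2,
$$
and Gronwall's lemma gives \eqref{H1}.
\end{proof}

From now on, until the proof of Theorem \ref{T4}, $u$ satisfies the hypotheses of Theorem \ref{T2}. In all three cases $f\in L_1(0,T)$. In cases (a) and (c) the modulus is regular, so $\theta(r)$ grows at most like a power of $|\ln r|$, and $\mu(r)\le Cr^{1/2}$. By separability there is a set $\mathcal T\subset(0,T)$ of full measure on which $f$ is finite and \eqref{weak} holds for all $\phi\in\mathcal D$ at once.

\begin{lemma}\label{Lint}
We have $u\in L_q(0,T;H)$ for every $q<\infty$, and \eqref{weak} holds for all $t\in\mathcal T$ and $\phi\in\mathcal V$.
\end{lemma}

\begin{proof}
\emph{Integrability.} In case (b) there is nothing to prove. In the other cases there are $h\in L_1(0,T)$ and fields $z(t)$ such that
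$$
\|z(t)\|_{\Lambda_*}\le h(t),\qquad\|u(t)-z(t)\|_2\le C .
$$
In case (a) take $z=u$. In case (c) take $z=J_\ell u$ with $\ell=\e_0f^{-2}$, so that $\|u-z\|_\infty\le C_0f\mu(\ell)\le C$. The second differences of $z$ with step $y$ are bounded by $C_0f\theta(\ell)|y|$. For $|y|\le\ell$ this follows from the bound on $\nabla^2z$ in \eqref{J}. For $|y|>\ell$ it follows by comparison with $u$, since rigid motions have no second differences. So we may take $h=Cf\theta(1/f)$.

Let $I$ be an interval and $s,t\in I\cap\mathcal T$. Apply Theorem \ref{T1} to $w=u(t)-u(s)$ and $R=\int_s^tu\otimes u$. It gives $\|u(t)-u(s)\|_2^2\le C_0(h(t)+h(s))\int_I\|u\|_2^2+C$, and so
$$
\fint_I\fint_I\|u(t)-u(s)\|_2^2\,dt\,ds\le C_0\Big(\int_Ih\Big)\fint_I\|u\|_2^2+C .
$$
Put $E=L+\|u\|_2^2$ with a constant $L\ge1$, and let $E_I$ be the mean of $E$ over $I$. By the Cauchy--Schwarz inequality,
$$
\fint_I|E-E_I|\le\fint_I\fint_I|E(t)-E(s)|\le C\Big(\int_Ih+\frac1L\Big)^{1/2}E_I .
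$$
Given $\eta>0$, the right side is at most $\eta E_I$ if $L$ is large and $I$ lies in a sufficiently short interval $I_0$.

This is the condition of Gurov and Reshetnyak \cite{GR}, and we recall how it gives higher integrability. For $\lambda\ge E_{I_0}$ let $G_\lambda$ be the union of the maximal dyadic subintervals $I$ of $I_0$ with $E_I>\lambda$. For each of them $E_I\le2\lambda$, hence $\lambda|G_{3\lambda}\cap I|\le\int_I|E-E_I|\le2\eta\lambda|I|$. Thus $|G_{3\lambda}|\le2\eta|G_\lambda|$. Since $E\le\lambda$ a.e. outside $G_\lambda$, we get $E\in L_q(I_0)$ whenever $2\eta\,3^q<1$. Finitely many intervals $I_0$ cover $(0,T)$.

\emph{Test fields.} We use Kato's boundary layer \cite{Kato}. Let $\phi\in\mathcal V$, and take $\zeta\in C_c^\infty([0,1))$ with $\zeta(0)=0$ and $\zeta'(0)=1$. Put
$$
z_\e=-\div\big(\e\,\zeta(d/\e)\,(\phi\otimes N-N\otimes\phi)\big).
$$
This field is divergence-free, is supported in $\Gamma_\e=\{d<\e\}$, and equals $\phi$ on $\partial\Omega$. Also $\|z_\e\|_2\to0$ and $|u\cdot\nabla z_\e|\le C_\phi(|u|+\e^{-1}|u\cdot N|)$.

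The field $\phi-z_\e$ is a $W^1_4$ limit of fields from $\mathcal D$ \cite[Section III.4]{Gal}, and $\|u\otimes u\|_{4/3}\le\|u\|_2^{3/2}f^{1/2}$ is integrable in time. So \eqref{weak} holds for $\phi-z_\e$ and $t\in\mathcal T$.

By \eqref{J}, $u(t)$ is continuous on $\overline\Omega$, and so it is tangent to the boundary. The component $\mathfrak r\cdot N$ of a rigid motion is constant along each normal. Hence $|u\cdot N|\le C_0f\mu(\e)$ on $\Gamma_\e$, and $\|u\cdot N\|_{L_2(\Gamma_\e)}\le C_0\|u\|_2^{1/4}(f\e^{3/2}\theta(\e))^{3/4}$. Therefore
$$
\int_0^T\Big|\int_\Omega u\otimes u:\nabla z_\e\,dx\Big|dt\le C_\phi\int_0^T\!\!\int_{\Gamma_\e}|u|^2\,dx\,dt+C_\phi\,\e^{1/8}\theta(\e)^{3/4}\int_0^T\|u\|_2^{5/4}f^{3/4}dt .
$$
The last integral is finite by the first part. By the Osgood condition, $\theta(\e)\le\ln^2\e$ along a sequence $\e\to0$. Along this sequence the right side tends to zero.
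\end{proof}

We shall work only at selected scales. Fix a large number $M\ge12$, depending only on $\Omega$ and $\beta$. Let $K=(6n+6)(2n+3)$, and for $k\in\mathbb N$ put
\begin{gather*}
\e=2^{-4k},\qquad\tau=\e^{1/M},\qquad\delta=\e^K,\qquad\theta_k=\theta(\delta^n),\\
Z_k=\{t:\ \tau^{-1/2}<f(t)\le\delta^{-2n-2}\}.
\end{gather*}
Call $k$ \emph{good} if $\theta_k\le k^2$ and $\theta_k\int_{Z_k}f\le k/M^2$. The Osgood condition says that $\sum_k1/\theta_k=\infty$. A given $t$ belongs to $Z_k$ only for $k$ between two fixed positive multiples of $\ln f(t)$, so $\sum_kk^{-1}1_{Z_k}\le C$. It follows that
\begin{equation}\label{good}
\sum_{k\text{ not good}}\frac1{\theta_k}\le\sum_k\frac1{k^2}+M^2\sum_k\frac1k\int_{Z_k}f<\infty,\qquad\text{hence}\qquad\sum_{k\text{ good}}\frac1{\theta_k}=\infty .
\end{equation}
For $\mu=\mu_{\log}$ every large $k$ is good, because $\theta_k\le C_0k$ and $\int_{Z_k}f\to0$.

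\begin{proposition}\label{Papp}
After a change on a null set of times, $u\in C([0,T];H)$ and $\|u(t)\|_2=\|u_0\|_2$ for all $t$. For every large good $k$ and every closed interval $I\subset[0,T]$ with $\tau/2\le|I|\le\tau$ there is $U\in W^1_2(I;H\cap C^1(\overline\Omega))$ such that on $I$
\begin{equation}\label{U}
\begin{gathered}
\|U-u\|_2\le C\e\tau^{-4},\qquad\|U\|_{H^1}\le C\tau^{-4},\qquad\|\DD U\|_\infty\le C_0\theta_kf,\\
\|U_t+\PP(U\cdot\nabla U)\|_2\le C\e\tau^{-5}f .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the drift.} Let $k$ be large and good, and put $b=S_\delta u$. By \eqref{S},
$$
\|b\|_{C^1}\le\tau^{-1}f,\qquad\|u-b\|_\infty\le\delta^{1/3}f .
$$
Let $|I|\le\tau$. We split $I$ into $\{f\le\tau^{-1/2}\}$, $Z_k$ and $\{f>\delta^{-2n-2}\}$. On the first two parts we use \eqref{S}. The third part has measure at most $C\delta^{2n+2}$, and there we use \eqref{basic} and $u\in L_2(0,T;H)$. This gives
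$$
\int_I\big(\|b\|_\infty+\|\DD b\|_\infty\big)\le C_0k^2\tau^{1/2}+C_0\frac k{M^2}+C .
$$
If $M$ is large enough, depending only on $\Omega$, the exponential in \eqref{H1} is therefore at most $C\tau^{-1}$.

We also claim that
\begin{equation}\label{prod}
\int_0^T\big\||u|\,|u-b|\big\|_2\,dt\le C\delta^{1/(6n+6)}=C\e^{2n+3}.
\end{equation}
In case (b) the integrand is at most $\|u\|_2\|u-b\|_\infty\le C\delta^{1/3}f$. In cases (a) and (c) we have $\|u\|_\infty\le C\ell^{-n/2}\|u\|_2+Cf\ell^{1/2}$ for $\ell\le\e_0$, by \eqref{J}. Taking $\ell=\e_0f^{-2/(n+1)}$ gives the first of the bounds
$$
\|u\|_\infty\le C(1+\|u\|_2)f^{\frac n{n+1}},\qquad\|u-b\|_2\le C(1+\|u\|_2)(\delta^{1/3}f)^{\frac1{2n+2}}.
$$
The second one follows from $\|u-b\|_2\le C\min(\|u\|_2,\delta^{1/3}f)$. The product contains $f$ to a power less than one, so \eqref{prod} follows from Lemma \ref{Lint} and H\"older's inequality.

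\emph{Step 2: the energy.} Call $s\in\mathcal T$ \emph{tame} if $f(s)\le\tau^{-2}$. For large $k$ every interval of length $\tau/2$ in $[0,T]$ contains a tame time. Let $s\in I$ be tame, and let $\psi$ be the solution from Lemma \ref{Llin} with $\psi(s)=b(s)$. Then $\|\psi(s)\|_2\le C\tau^{-2}$, $\|\psi(s)\|_{H^1}\le C\tau^{-3}$ and $\|\psi(s)-u(s)\|_2\le C\delta^{1/3}\tau^{-2}$. By \eqref{H1},
\begin{equation}\label{psi}
\|\psi(t)\|_{H^1}\le C\tau^{-4}\qquad\text{on }I .
\end{equation}
By Lemma \ref{Lint} and the product rule we may test the equation for $u$ with $\psi$. For $t\in I\cap\mathcal T$ this yields
$$
\langle u(t),\psi(t)\rangle-\langle u(s),\psi(s)\rangle=\int_s^t\!\!\int_\Omega u\cdot\big((u-b)\cdot\nabla\psi\big)\,dx\,dt' .
$$
By \eqref{prod} and \eqref{psi}, the three numbers $\langle u(t),\psi(t)\rangle$, $\|\psi(t)\|_2^2=\|\psi(s)\|_2^2$ and $\|u(s)\|_2^2$ differ by at most $C\e^{2n+3}\tau^{-4}$. For large $k$ we conclude that
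\begin{equation}\label{close}
\|u(t)-\psi(t)\|_2^2\le\|u(t)\|_2^2-\|u(s)\|_2^2+\e^{2n+2}.
\end{equation}
In particular $\|u(s)\|_2^2\le\|u(t)\|_2^2+\e^{2n+2}$.

Any two fixed times in $\mathcal T$ are tame for large $k$, and can be joined by a chain of at most $C/\tau$ tame times with gaps at most $\tau$. Letting $k\to\infty$ through good indices, we see that $\|u(t)\|_2$ equals a constant $e$ on $\mathcal T$. By \eqref{weak}, $u$ then has a weakly continuous representative with $u(0)=u_0$ and $\|u(t)\|_2\le e$ everywhere. By weak lower semicontinuity, \eqref{close} gives
\begin{equation}\label{close2}
\|u(t)-\psi(t)\|_2\le\e^{n+1}\qquad\text{for all }t\in I .
\end{equation}
Since $\|\psi(t)\|_2\to e$ as $k\to\infty$, we get $\|u(t)\|_2=e$ for all $t\in[0,T]$. Hence $u$ is strongly continuous.

\emph{Step 3: the field $U$.} Put $U=S_\e\psi$. From \eqref{basic}, \eqref{psi} and \eqref{close2} we get the first two bounds in \eqref{U}, and also
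$$
\|u-b\|_2\le C_0\|u-\psi\|_2+\|\psi-S_\delta\psi\|_2\le C\e\tau^{-4},\qquad\|U-S_\e u\|_{C^1}\le C_0 .
$$
With \eqref{S}, the last inequality gives $\|\DD U\|_\infty\le C_0\theta_kf$ and $\|U\|_{C^1}\le\tau^{-1}f$.

Write $J_\e\psi-U=\nabla q$, so that $\|\nabla q\|_2\le C\e\tau^{-4}$. Since $b\cdot\nabla\nabla q=\nabla(b\cdot\nabla q)-\partial_jq\,\nabla b_j$, we have
$$
U_t+\PP(U\cdot\nabla U)=\PP\Big[(U-b)\cdot\nabla U+\partial_jq\,\nabla b_j+\big(b\cdot\nabla J_\e\psi-J_\e(b\cdot\nabla\psi)\big)+\big(\nabla\pi-J_\e\nabla\pi\big)\Big].
$$
Each of the four terms is at most $C\e\tau^{-5}f$ in $L_2$. For the third we use \eqref{comm}. For the fourth we use \eqref{basic} and the bound on $\nabla\pi$ in Lemma \ref{Llin}.
\end{proof}

We can now compare $u$ with other solutions. The use of a continuous majorant of the relative energy, with a change of scale each time it doubles, appears in \cite[Section 4]{Arm}.

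\begin{proofof}{Theorems \ref{T2} and \ref{T3}}
The statements about $u$ itself are contained in Lemma \ref{Lint} and Proposition \ref{Papp}. Let $v$ satisfy \eqref{LH}, with $\|v_0-u_0\|_2+\nu+\alpha\le1$. Fix $\beta\in(0,1)$, and take $M$ so large that also $1/\beta-32/M>1$. The function
$$
y(t)=\tfrac12\|v_0\|_2^2+\tfrac12\|u_0\|_2^2-\langle v(t),u(t)\rangle-\int_0^ta(v,v)\,ds
$$
is continuous and bounded by $C$, and $y(0)=\frac12\|v_0-u_0\|_2^2$. By \eqref{LH} and the conservation of energy, $y(t)\ge\frac12\|v(t)-u(t)\|_2^2$.

Let $k$, $I$ and $U$ be as in Proposition \ref{Papp}, and put $\mathcal R=U_t+\PP(U\cdot\nabla U)$. Testing \eqref{LH} with $U$ and using $\int_\Omega U\cdot((v-U)\cdot\nabla U)\,dx=0$, we get
$$
\frac d{dt}\langle v,U\rangle=\langle v,\mathcal R\rangle+\frac12\int_\Omega(v-U)\otimes(v-U):\DD U\,dx-a(v,U).
$$
We have $a(v,U)-a(v,v)\le\frac14a(U,U)\le C(\nu+\alpha)\tau^{-8}$ and $\|v-U\|_2^2\le4y+C\e^2\tau^{-8}$. So \eqref{U} gives, for $s<t$ in $I$,
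$$
y(t)-y(s)\le C_0\theta_k\int_s^tfy+C\e\tau^{-5}+C(\nu+\alpha)\tau^{-8}(t-s).
$$
Cover $[0,T]$ by at most $2T/\tau$ consecutive intervals $I$ and add. Since $\e\tau^{-6}\le\e^{1/2}$, for all $0\le s<t\le T$
\begin{equation}\label{rel}
y(t)-y(s)\le C_0\theta_k\int_s^tfy+C4^{-k}+C(\nu+\alpha)2^{32k/M}.
\end{equation}

Let $D=\|v_0-u_0\|_2^2+(\nu+\alpha)^\beta$, and let $m$ be an integer with $D\le2^{-m}$. There is $k_*$, independent of $v$ and $m$, such that for good $k$ with $k_*\le k\le m$ inequality \eqref{rel} holds and its last two terms add up to at most $2^{-k-1}$.

Suppose that $y(t)\ge2^{-l}$, where $k_*\le l<m$. For $l\le k\le m$ let $t_k\le t$ be the first time at which $y=2^{-k}$. On $[t_k,t_{k-1}]$ we have $y\le2^{1-k}$. So for good $k\in(l,m]$, \eqref{rel} gives $\int_{t_k}^{t_{k-1}}f\ge1/(4C_0\theta_k)$. Therefore
\begin{equation}\label{osg}
\sum_{l<k\le m,\ k\text{ good}}\frac1{\theta_k}\le4C_0\int_0^tf\,ds .
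\end{equation}
By \eqref{good}, for fixed $l$ this is impossible when $m$ is large. Hence $\sup_ty\to0$ as $D\to0$, uniformly in $v$, and $y\equiv0$ if $D=0$. This proves the convergence in Theorem \ref{T3} and the uniqueness among admissible solutions. Every solution satisfying (a), (b) or (c) is itself an admissible weak solution, so the last statement of Theorem \ref{T2} follows.

Finally let $\mu=\mu_{\log}$ and $D>0$, and take the largest possible $m$. We may assume that all $k\ge k_*$ are good, and we have $\theta_k\le C_0k$. By \eqref{osg}, if $y(t)\ge2^{-l}$ and $l\ge k_*$, then $l+1\ge(m+1)\exp(-C_0\int_0^tf)$. Since $y$ is bounded and $2^{-m-1}<D$, this gives \eqref{rate}.
\end{proofof}

We turn to the counterexample. Let $J=(T/3,2T/3)$. A \emph{relaxed solution} is a pair $(u,R)$, where $u\in C_c^\infty(J;\mathcal V)$, $R\in L_1(\Omega\times J)$ is a symmetric matrix field, and
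$$
\frac d{dt}\langle u,\phi\rangle=\int_\Omega(u\otimes u+R):\nabla\phi\,dx\qquad\text{for all }\phi\in\mathcal V .
$$
Norms written $\|\cdot\|_{L_p}$ below are taken over $\Omega\times J$.

\begin{proposition}\label{Pstep}
Let $(u,R)$ be a relaxed solution, $\eta>0$ and $m\ge1$. There is a relaxed solution $(\tilde u,\tilde R)$ with $\tilde u=u+w^c+w^p$, such that
\begin{gather*}
\|\tilde R\|_{L_1}\le\eta,\qquad\|w^p\|_{L_2}^2\le C_0\|R\|_{L_1}+\eta,\\
\sup_t\|w^c\|_{C^m}+\|w^p\|_{L_1}+|\{t:w^p(t)\ne0\}|+\int_J\|\nabla w^p\|_X\,dt\le\eta,\\
\int_J\Psi(\|\tilde u\|_{C^\mu})\,dt\le\int_J\Psi(\|u\|_{C^\mu})\,dt+\eta .
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: pulses in time.} The field $R+|R|I$ is positive semidefinite. Approximate it by a field that is constant on boxes, diagonalize, and smooth the indicator functions. We obtain a finite sum
$$
R_0=\sum_jc_j(t)\,b_j(x)^2\,e_j\otimes e_j,\qquad0\le c_j\in C_c^\infty(J),\quad b_j\in C_c^\infty(\Omega),\quad|e_j|=1,
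$$
with $\|R+|R|I-R_0\|_{L_1}\le\eta/4$ and $\sum_j\|b_j\|_2^2\int c_j\le C_0\|R\|_{L_1}+\eta/2$.

Given $\kappa>0$, divide $J$ into intervals $J_i$ so that all the numbers $m_{ji}=\int_{J_i}c_j$ are at most $\kappa$. Choose distinct points $t_{ji}$ in the interior of $J_i$, and $g\in C_c^\infty(0,1)$ with $\int g^2=1$. For small $\tau>0$ put
\begin{gather*}
g_j(t)=\sum_i\Big(\frac{m_{ji}}\tau\Big)^{1/2}g\Big(\frac{t-t_{ji}}\tau\Big),\qquad G_j(t)=\int_{T/3}^t(c_j-g_j^2)\,ds,\\
w^c=\sum_jG_j\,\PP\div(b_j^2\,e_j\otimes e_j).
\end{gather*}
All the pulses have disjoint supports, $G_j\in C_c^\infty(J)$, and $|G_j|\le\kappa$. Hence $\|w^c\|_{C^m}\le C\kappa$, with $C$ independent of $\kappa$ and $\tau$. We fix $\kappa$ so small that, for all small $\tau$,
\begin{gather*}
\sup_t\|w^c\|_{C^m}\le\eta/2,\qquad\|(u+w^c)\otimes(u+w^c)-u\otimes u\|_{L_1}\le\eta/4,\\
\int_J\Psi(\|u+w^c\|_{C^\mu})\,dt\le\int_J\Psi(\|u\|_{C^\mu})\,dt+\eta/2 .
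\end{gather*}
From now on, constants may depend on everything fixed so far.

\emph{Step 2: thin shear layers.} We drop the index $j$ in this step. Let $\xi$ be a unit vector orthogonal to $e$, and let $\chi\in C_c^\infty(0,1)$ with $\int(\chi''')^2=1$. For large $\lambda$ put
\begin{gather*}
\varphi=\lambda^{-11/2}\,b(x)\sum_{l\in\mathbb Z}\chi(\lambda^2\xi\cdot x-\lambda l),\qquad z=e\,\partial_\xi\varphi-\xi\,\partial_e\varphi,\\
S=\DD z,\qquad W=\div S=\Delta z\in\mathcal D .
\end{gather*}
These fields are supported in a set $\Sigma\subset\Omega$ formed by layers of width $\lambda^{-2}$ with period $\lambda^{-1}$. We have $|\Sigma|\le C/\lambda$, and $|\Sigma\cap B(x,r)|\le Cr^n/\lambda$ for $r\ge1/\lambda$. Hence $\|1_\Sigma\|_X\to0$ as $\lambda\to\infty$. Each derivative costs a factor $\lambda^2$, so
\begin{equation}\label{W}
\|S\|_1\le C\lambda^{-5/2},\qquad|W|\le C\lambda^{1/2},\qquad|\nabla W|\le C\lambda^{5/2}1_\Sigma .
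\end{equation}
Treating $|x-y|\le1/\lambda$ and $|x-y|>1/\lambda$ separately, we find $\|W\|_{C^\mu}\le C\lambda^{5/2}/\theta(1/\lambda)$.

Moreover $W=b\,h(\xi\cdot x)\,e+O(\lambda^{-3/2})$, where $h(s)=\lambda^{1/2}\sum_l\chi'''(\lambda^2s-\lambda l)$ has period $1/\lambda$ and $h^2$ has mean one. Let $P$ be the periodic function of mean zero with $P''=h^2-1$. Then $|P|+|P'|\le C/\lambda$. With $F=b^2P(\xi\cdot x)$, the Airy tensor
$$
Q=\partial_\xi^2F\,e\otimes e-\partial_e\partial_\xi F\,(e\otimes\xi+\xi\otimes e)+\partial_e^2F\,\xi\otimes\xi
$$
is symmetric, compactly supported and divergence-free, and it has integral zero. It equals $b^2(h^2-1)\,e\otimes e+O(1/\lambda)$. Thus
\begin{equation}\label{WW}
W\otimes W=b^2\,e\otimes e+Q+E,\qquad|E|\le C/\lambda,\qquad\|W\|_2^2=\|b\|_2^2+O(1/\lambda).
\end{equation}

\emph{Step 3: the new stress.} Let $w^p=\sum_jg_jW_j$. Multiples of $I$ and the tensors $Q_j$ disappear when tested with $\nabla\phi$, $\phi\in\mathcal V$. Hence $(\tilde u,\tilde R)$ is a relaxed solution with
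$$
\tilde R=(R+|R|I-R_0)-\sum_jg_j'S_j-\sum_jg_j^2E_j+\big(u\otimes u+w^p\otimes w^p-\tilde u\otimes\tilde u\big).
$$
Choose $\tau=L^2\lambda^{-5}$, with $L$ a large constant. Since $\int|g_j'|\le C\tau^{-1/2}$ and $\int|g_j|\le C\tau^{1/2}$, \eqref{W} gives
$$
\sum_j\|g_j'S_j\|_{L_1}\le\frac CL,\qquad\int_J\|\nabla w^p\|_X\,dt\le CL\sum_j\|1_{\Sigma_j}\|_X,
$$
with $C$ independent of $L$ and $\lambda$. Fix $L$ so that the first quantity is at most $\eta/4$, and let $\lambda\to\infty$. Then the second quantity tends to zero. So do $\|w^p\|_{L_1}$, the measure of $\{t:w^p(t)\neq0\}$, the terms $g_j^2E_j$ in $L_1$, and the cross terms $(u+w^c)\otimes w^p$ in $L_1$. By \eqref{WW}, $\|w^p\|_{L_2}^2\to\sum_j\|b_j\|_2^2\int c_j$. This proves all the assertions except the last one, for every large $\lambda$.

The pulses occupy a set of times of measure at most $C\lambda^{-5}$. On this set $\|\tilde u\|_{C^\mu}\le s(\lambda):=C_1\lambda^5/\theta(1/\lambda)$, with $C_1\ge1$ independent of $\lambda$. The function $s(\lambda)$ is continuous, and $\lambda^4\le s(\lambda)\le\lambda^6$ for large $\lambda$. With $s=s(\lambda)$, the pulses therefore contribute to $\int_J\Psi(\|\tilde u\|_{C^\mu})\,dt$ at most
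$$
C\lambda^{-5}\Psi(s)\le C\frac{\Psi(s)}{s\,\theta(1/\lambda)}\le C\frac{\Psi(s)}{s\,\theta(s^{-1/6})}.
$$
By \eqref{Psi} this is at most $\eta/2$ for some arbitrarily large $\lambda$. Away from the pulses $\tilde u=u+w^c$, and Step 1 applies.
\end{proof}

\begin{proofof}{Theorem \ref{T4}}
Take nonzero $z\in\mathcal D$ and $\zeta\in C_c^\infty(J)$. Then $u^0=\zeta\Delta z\ne0$ and $R^0=-u^0\otimes u^0-\zeta'\DD z$ form a relaxed solution. Apply Proposition \ref{Pstep} successively for $m=1,2,\dots$, with $\eta=4^{-m}\eta_0$, to obtain $(u^m,R^m)$. The $L_2$ norms of the perturbations are summable, and $R^m\to0$ in $L_1$. So $u^m$ converges in $L_2(0,T;H)$ to a weak solution $u$ which vanishes for $t\notin J$. If $\eta_0$ is small, then $\|u-u^0\|_{L_1}<\|u^0\|_{L_1}$, and so $u\not\equiv0$.

By the Borel--Cantelli lemma, at almost every time only finitely many of the fields $w^p$ are nonzero. At such times $u^m(t)\to u(t)$ in $C^\infty(\overline\Omega)$. The integrals $\int_0^T(\Psi(\|u^m\|_{C^\mu})+\|\nabla u^m\|_X)\,dt$ are bounded uniformly in $m$, and Fatou's lemma completes the proof.
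\end{proofof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Arm} Armegioiu V., \textit{A converse to the relative energy inequality for incompressible Euler flows}. arXiv:2612.45491.

\bibitem{BSW} Bardos C., Sz\'ekelyhidi L., Wiedemann E., \textit{Non-uniqueness for the Euler equations: the effect of the boundary}. Russian Math. Surveys {\bf 69} (2014), 189--207.

\bibitem{BDS} Brenier Y., De Lellis C., Sz\'ekelyhidi L., \textit{Weak-strong uniqueness for measure-valued solutions}. Comm. Math. Phys. {\bf 305} (2011), 351--361.

\bibitem{CL} Cheskidov A., Luo X., \textit{Sharp nonuniqueness for the Navier--Stokes equations}. Invent. Math. {\bf 229} (2022), 987--1054.

\bibitem{CZZ} Cheskidov A., Zeng Z., Zhang D., \textit{Admissible solutions of the Euler equations}. arXiv:2610.22491.

\bibitem{CDDD} Cohen A., Dahmen W., Daubechies I., DeVore R., \textit{Harmonic analysis of the space BV}. Rev. Mat. Iberoamericana {\bf 19} (2003), 235--263.

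\bibitem{CM} Costabel M., McIntosh A., \textit{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}. Math. Z. {\bf 265} (2010), 297--320.

\bibitem{DIS} De Rosa L., Inversi M., Stefani G., \textit{Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces}. arXiv:2204.12779.

\bibitem{Gal} Galdi G.P., \textit{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}. 2nd ed., Springer, New York, 2011.

\bibitem{GR} Gurov L.G., Reshetnyak Yu.G., \textit{An analogue of the concept of functions with bounded mean oscillation}. Sibirsk. Mat. Zh. {\bf 17} (1976), 540--546.

\bibitem{HQSZ} Hou T.Y., Qin X., Song P., Zhang W., \textit{A sharp uniqueness-nonuniqueness dichotomy for neutral vortex arrays in 2D Euler equations}. arXiv:2610.40552.

\bibitem{Kato} Kato T., \textit{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}. In: Seminar on nonlinear partial differential equations (Berkeley, 1983), Springer, New York, 1984, 85--98.

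\bibitem{Lions} Lions P.-L., \textit{Mathematical topics in fluid mechanics. Vol. 1: Incompressible models}. Oxford Univ. Press, 1996.

\bibitem{Men} Mengual F., \textit{Non-uniqueness of admissible solutions for the 2D Euler equation with $L^p$ vortex data}. arXiv:2304.09578.

\bibitem{MR} Mucha P.B., Rusin W.M., \textit{Zygmund spaces, inviscid limit and uniqueness of Euler flows}. arXiv:math/0703881.

\bibitem{Tem} Temam R., \textit{On the Euler equations of incompressible perfect fluids}. J. Funct. Anal. {\bf 20} (1975), 32--43.

\bibitem{Vish} Vishik M., \textit{Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type}. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 32} (1999), 769--812.

\bibitem{Y2} Yudovich V., \textit{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}. Math. Res. Lett. {\bf 2} (1995), 27--38.

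\end{thebibliography}
}
\end{document}
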